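\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\Om{\Omega}
\def\m{\mathfrak m}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\sW{\mathsf W}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Faber--Krahn for the normalized $p$-Laplacian, $p<2$]
{Validity and failure of the Faber--Krahn inequality for the normalized $p$-Laplacian with $p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crasta, Fragal\`a and Kawohl conjectured that, for every $p>1$, balls minimize the principal Dirichlet eigenvalue of the normalized $p$-Laplacian under a volume constraint. Crasta and Fragal\`a recently proved this for $p\ge2$. We show that $p=2$ is not the threshold: the inequality holds, with rigidity, for $p>p_n$ with some $p_n<2$ in every dimension $n$, and for $p\ge5/4$ among smooth simply connected planar domains. On the other hand, we disprove the conjecture for every $p<2n/(n+1)$. If $n\ge3$, the counterexamples can be taken diffeomorphic to a ball.
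\end{abstract}
\maketitle

\section{Introduction and statement of the results}

The theorem of Faber and Krahn confirmed Rayleigh's prediction that, at fixed volume, balls have the least first Dirichlet eigenvalue of the Laplacian. It carries over to the $p$-Laplacian for all $p>1$, since symmetrization lowers the corresponding Rayleigh quotient (see \cite{Kawohl}). No such quotient is available for the normalized $p$-Laplacian
\[
\Delta_p^Nu:=\frac1p\Big(\Delta u+(p-2)\Big\langle D^2u\frac{Du}{|Du|},\frac{Du}{|Du|}\Big\rangle\Big).
\]
For $\gamma>-1$, the principal eigenvalue of $|Du|^\gamma\Delta_p^Nu$ is defined instead, after Birindelli and Demengel \cite{BD}, by
\[
\lambda_{p,\gamma}(\Om):=\sup\big\{\lambda:\ \exists\,u>0\text{ with }-|Du|^\gamma\Delta_p^Nu\ge\lambda u^{\gamma+1}\text{ in }\Om\text{ in the viscosity sense}\big\}.
\]
Let $\mathcal A_n$, $n\ge2$, be the class of bounded connected Lipschitz domains of $\R^n$ with a uniform exterior sphere condition, and let $\Om^*$ be a ball with the volume of $\Om$. We study the inequality
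\begin{equation}\label{FK}
\lambda_{p,\gamma}(\Om)\ge\lambda_{p,\gamma}(\Om^*).
\end{equation}

For $\gamma=0$ and all $p>1$, it was conjectured by Crasta, Fragal\`a and Kawohl \cite{CFK}, who obtained it up to a multiplicative constant. Crasta and Fragal\`a \cite{CF} have now proved \eqref{FK} in $\mathcal A_n$ for $-1<\gamma\le p-2$, with equality only for balls. For $\Delta_p^N$ this means $p\ge2$. To our knowledge, the conjecture has not been decided for any $p<2$.

Our first two results extend the range of validity.

\begin{theorem}[Faber--Krahn inequality below $p=2$]\label{t:near}
For every $n\ge2$ there exists $p_n<2$ such that, for $p>p_n$ and $\gamma=0$, inequality \eqref{FK} holds for all $\Om\in\mathcal A_n$, with equality if and only if $\Om$ is a ball.
\end{theorem}

\begin{theorem}[Planar domains]\label{t:plane}
Let $p\ge5/4$ and $\gamma=0$. Then \eqref{FK} holds for every bounded simply connected domain $\Om\subset\R^2$ of class $C^{2,\alpha}$, with equality if and only if $\Om$ is a disk.
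\end{theorem}

The third one shows that the conjecture is false.

\begin{theorem}[Failure of the inequality]\label{t:false}
Let $n\ge2$, $p>1$, $\gamma>-1$, and assume that
\[
(\gamma+1)(n-p)>n(p-1),
\]
which for $\gamma=0$ reads $p<2n/(n+1)$.
\begin{enumerate}
\item[(i)] Inequality \eqref{FK} fails for $\Om=B_1\setminus\overline B_\delta$, for all small $\delta>0$.
\item[(ii)] If $\gamma=0$ and $n\ge3$, it also fails for some smooth domain diffeomorphic to a ball.
\end{enumerate}
\end{theorem}

Thus, in the plane and for $5/4\le p<4/3$, the validity of the inequality depends on the topology of the domain. Our results do not determine the exact threshold: the number $p_n$ comes from a compactness argument, and for general domains the range $2n/(n+1)\le p\le p_n$ remains open. We conjecture that \eqref{FK} holds there; Remark~\ref{r:annuli} gives some evidence.

We now describe the proofs. On radial functions, $\Delta_p^N$ is a multiple of the Laplacian in dimension $N=1+(n-1)/(p-1)$, see \cite{KKK}. As in the classical theory of small holes \cite{RT}, removing $B_\delta$ from $B_1$ then raises the eigenvalue by about $\delta^{N-2}$, whereas it saves a volume of order $\delta^n$. Theorem~\ref{t:false} exploits the case $N>n+2$.

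The method of \cite{CF} rests on the equation $-\Delta_pu=p\lambda u|Du|^{p-2}$ and on a H\"older inequality on level sets, which is reversed when $p<2$. For Theorem~\ref{t:near} we borrow this divergence structure, but only away from the maximum of $u$. Near the maximum we test the equation with a weight $|x|^{N-n}$ instead. Small holes are first filled by solving an obstacle problem. The idea of passing to a more regular competitor before expanding to second order is familiar from the selection principle \cite{CL,BDV}, though here there is no functional to minimize.

For Theorem~\ref{t:plane} we use the level curves of $|D\log u|$ rather than those of $u$, and show that they enclose at least as much area as in the disk. The map $D\log u$ also underlies the estimate of \cite{CFK}, which follows Cabr\'e's use of the Alexandrov--Bakelman--Pucci method \cite{Cabre}. Our key step applies the isoperimetric inequality to the image of a curve, a device going back to Morrey \cite{Morrey}.

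Section~\ref{s:prel} fixes the notation and recalls the regularity theory we need. Theorem~\ref{t:near} is reduced in Section~\ref{s:red} to the vanishing of a deficit, and its proof is completed in Section~\ref{s:near}. Sections~\ref{s:plane} and~\ref{s:false} contain the proofs of Theorems~\ref{t:plane} and~\ref{t:false}, and can be read right after Section~\ref{s:prel}.

\section{Preliminaries}\label{s:prel}

\subsection{On the operator and its eigenfunctions}
Viscosity solutions are understood as in \cite{CF}. In view of that paper we assume $1<p<2$ and $\gamma=0$, except in the proof of Theorem~\ref{t:false}(i). Set
\[
a:=\frac1{p-1},\qquad\e:=a-1,\qquad\kappa:=(n-1)\e,\qquad N:=n+\kappa,
\]
and $A(\nu):=aI-\e\,\nu\otimes\nu$ for unit vectors $\nu$. Let $\nu_f:=-Df/|Df|$, with an arbitrary choice where $Df=0$, and
\[
Tf:=\Delta f-\langle D^2f\,\nu_f,\nu_f\rangle,\qquad Lf:=A(\nu_f):D^2f=\Delta f+\e Tf.
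\]
For $f\in W^{2,1}_{\rm loc}$ the choice is irrelevant, as $D^2f=0$ a.e.\ on $\{Df=0\}$. We have $L=p'\Delta_p^N$, and accordingly put $\Lambda(\Om):=p'\lambda_{p,0}(\Om)$.

If $\Om\in\mathcal A_n$, there is a positive solution $u\in C(\overline\Om)$ of $-Lu=\Lambda(\Om)u$ vanishing on $\partial\Om$ \cite[Theorem~19]{CF20}. It belongs to $C^{1,\alpha}_{\rm loc}\cap W^{2,2}_{\rm loc}$ \cite[Theorems~1.1 and~1.2]{AR}, and by Schauder theory it is smooth where $Du\ne0$. If $\partial\Om$ is of class $C^{2,\alpha}$, then $u\in C^1(\overline\Om)$ and $Du\ne0$ on $\partial\Om$, see \cite[Section~2]{CFK}.

Write $r=|x|$ and $e_r=x/r$. The eigenfunction $z$ of $B_1$ is radial and solves
\[
z''+\frac{N-1}rz'+\Lambda z=0,\qquad z'(0)=z(1)=0,\qquad\Lambda=\Lambda(B_1),
\]
see \cite{KKK,CFK}. It is a multiple of $r^{1-N/2}J_{N/2-1}(\sqrt\Lambda\,r)$, hence an entire function of $r^2$. We put $W:=-z'$. On radial functions $L$ agrees with the linear operator
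\[
L_0f:=A(e_r):D^2f=r^{-\kappa}\dive\big(r^\kappa A(e_r)Df\big),
\]
which is symmetric in $L^2(r^\kappa dx)$. For $p=2$ we denote the eigenvalue of $B_1$ by $\Lambda_0$, and the eigenfunction by $z_0$. It is normalized by $z_0(0)=1$ and extended by zero.

\subsection{On linear equations close to Laplace's}\label{s:linear}
Fix the exponent
\[
q:=\frac{4n}{2n+1}\in(1,2).
\]
Let $A$ be a measurable symmetric matrix field with $\|A-I\|_\infty$ small in terms of $n$. By a Neumann series, the Calder\'on--Zygmund theory extends from $\Delta$ to $A:D^2$ for all exponents between $q$ and $2n$. This includes solvability of the Dirichlet problem in balls, interior estimates, and interior regularity.

The same holds in $B_{3/4}$ for $A:D^2+\mathbf b\cdot D+\Lambda$ if $\|\mathbf b\|_\infty$ and $|\Lambda-\Lambda_0|$ are small, because $\Lambda_0$ lies below the Dirichlet spectrum of that ball.

We also use the maximum principle, the local maximum principle and the Harnack inequalities for $W^{2,n}$ solutions \cite[Theorems~9.1, 9.20 and~9.22]{GT}. In particular, there is $\iota=\iota(n)\in(0,1)$ such that, if $f\ge0$ and $A:D^2f\le g$ in $B_{2\sigma}$, then
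\begin{equation}\label{WH}
\sigma^{-n}\int_{B_\sigma}f^\iota\le C_n\Big(\inf_{B_\sigma}f+\sigma\|g\|_{L^n(B_{2\sigma})}\Big)^\iota.
\end{equation}
Finally, functions in $W^{2,2n}_{\rm loc}$ have a second order Taylor expansion almost everywhere.

For small $\e$ it follows that $u\in W^{2,2n}_{\rm loc}(\Om)$ and that $-Lu=\Lambda(\Om)u$ a.e.

\section{Reduction to a regularized eigenfunction}\label{s:red}

Suppose that Theorem~\ref{t:near} is false. After scaling, there are a sequence $\e\downarrow0$ and domains $\Om\in\mathcal A_n$, none of which is a ball, such that
\[
\Lambda(\Om)=\Lambda(B_1)=:\Lambda,\qquad|\Om|\le|B_1|.
\]
We omit the index, pass freely to subsequences, and take $\e$ as small as needed. Let $u$ be an eigenfunction, extended by zero, with $\max u=u(0)=1$, and let $U:=u^2/2$.

Constants $C_n,c_n$ depend only on $n$. We fix a constant $M=M(n)$, subject to finitely many conditions of the form $M\ge C_n$ or $M\ge C_n\sqrt M$. Constants $C,c$ may depend on $M$.

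\begin{lemma}[Obstacle problem]\label{l:obst}
There is a compactly supported $P\in W^{2,2n}(\R^n)$ with $U\le P\le1/2$ such that:
\begin{enumerate}
\item[(i)] $|LP|\le M$ a.e., and $LP=M$ a.e.\ in $E:=\{P>U\}$;
\item[(ii)] $P\le Q$ whenever $Q\in W^{2,\infty}_{\rm loc}(\R^n)$, $Q\ge U$, and $A(\nu):D^2Q\le M$ a.e.\ for all $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The usual barrier at exterior spheres bounds $u$ by a multiple of $\dist(\cdot,\partial\Om)$. Scaled interior estimates then show that $Du$ is bounded and $uD^2u\in L^{2n}(\Om)$. Hence $U\in W^{2,2n}(\R^n)$, and $LU=|Du|^2-\Lambda u^2\ge-\Lambda$ a.e.

Fix a large ball $B\supset\Om$ and $\delta>0$, and let $\phi(t):=\min\{1,(1-t)_+\}$. For $h\in C^1(\overline B)$ put $A_h:=aI-\e\,Dh\otimes Dh/(|Dh|^2+\delta)$ and solve
\[
A_h:D^2f=M-(M-A_h:D^2U)_+\,\phi\Big(\frac{h-U}\delta\Big)\quad\text{in }B,\qquad f=0\quad\text{on }\partial B.
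\]
The solutions are bounded in $W^{2,2n}$ uniformly in $h$ and $\delta$, so Schauder's theorem gives a fixed point $P_\delta$. On $\{P_\delta<U\}$ we have $A_{P_\delta}:D^2(P_\delta-U)\le0$, so this set is empty.

As $\delta\to0$, a subsequence of $P_\delta$ converges in $C^1$ and weakly in $W^{2,2n}$ to some $P\ge U$. The coefficients converge locally uniformly on $\{DP\ne0\}$. Therefore $LP\le M$ a.e., with equality a.e.\ in $E\cap\{DP\ne0\}$. The set $E\cap\{DP=0\}$ is null: by stability, $a\Delta P+\e|D^2P|\ge M$ in $E$ in the viscosity sense, while at almost every point of that set $P$ has a Taylor expansion with zero Hessian. Outside $E$ we have $LP=LU\ge-\Lambda$ a.e. This proves (i) in $B$.

If $Q$ is as in (ii), then $A(\nu_P):D^2(P-Q)\ge0$ on $\{P>Q\}\subset E$, so this set is empty. The choice $Q=1/2$ gives $P\le1/2$. The choice $Q=\frac M{2N}|\cdot-y|^2$ gives $P(y)=0$ when $\dist(y,\Om)^2\ge N/M$. Thus $P$ can be extended by zero outside $B$.
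\end{proof}

We shall work with
\[
v:=\sqrt{2P},\qquad w:=|Dv|,\qquad\Om':=\{v>0\},\qquad K:=\Om'\setminus\Om\subset E.
\]
Since $LP=w^2+vLv$, and the derivatives of $v$ and $u$ agree a.e.\ in $\Om'\setminus E$,
\begin{equation}\label{m}
\m:=Lv+\Lambda v=\frac{M-w^2+\Lambda v^2}{v}\,\mathbf 1_E\qquad\text{a.e.\ in }\Om'.
\end{equation}

Apply Harnack's inequality and the interior estimates to $P\ge0$ at the scale $v(x)/\sqrt M$ around $x\in\Om'$. This yields
\begin{equation}\label{Lip}
w\le C_n\sqrt M
\end{equation}
and, for $\sigma=c\,v(x)$ and $y\in B_{5\sigma}(x)\subset\Om'$,
\begin{equation}\label{Whit}
\sigma^{-n}\int_{B_{5\sigma}(x)}(v|D^2v|)^{2n}\le C,\qquad|Dv(y)-Dv(x)|\le C\Big(\frac{|y-x|}{v(x)}\Big)^{1/2}.
\end{equation}
By Vitali's covering lemma, $\int_{\Om'}v|D^2v|\le C|\Om'|$.

\begin{lemma}[Convergence]\label{l:conv}
We have $|E|\to0$, and $v\to z_0$ uniformly in $\R^n$, in $H^1(\R^n)$ and in $C^1_{\rm loc}(B_1)$.
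\end{lemma}

\begin{proof}
Let $U\to U_\infty$ weakly$^*$ in $L^\infty$, and let $\tilde u$ be the upper half-relaxed limit of $u$. Then $\tilde u(0)=1$, and $-\Delta\tilde u\le\Lambda_0\tilde u$ in $\R^n$.

Given $x$ and $\delta>0$, the function $\tilde u(x)^2/2+\delta-U$ is eventually nonnegative on a small ball around $x$. Along a subsequence, its infimum on the half ball is at most $2\delta$. By \eqref{WH}, the averages of $U_\infty$ on $B_\sigma(x)$ tend to $\tilde u(x)^2/2$ as $\sigma\to0$, for every $x$. As $\limsup u\le\tilde u$ pointwise, we get $u\to\tilde u$ in $L^1_{\rm loc}$.

Consequently $0<|\{\tilde u>0\}|\le|B_1|$. Testing the inequality for $\tilde u$ with cut-offs of $\tilde u$ gives $\int|D\tilde u|^2\le\Lambda_0\int\tilde u^2$. The classical Faber--Krahn theorem and its equality case \cite{BZ} imply $\tilde u=z_0$.

In particular $|\Om\setminus B_1|\to0$, so $U\to0$ uniformly outside $B_3$ by the local maximum principle. Hence $U\le z_0^2/2+o(1)$ uniformly in $\R^n$. By Lemma~\ref{l:obst}(ii), the same bound holds for $P$. Together with $P\ge U$, \eqref{Lip} and \eqref{Whit}, this gives the uniform and the $C^1_{\rm loc}$ convergence.

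Finally, $\int\Delta P=0$ and $TP=vTv$, whence
\[
M|E|+\int_{\Om'\setminus E}(w^2-\Lambda v^2)=\e\int_{\Om'}vTv=O(\e)(1+|E|).
\]
Thus $|E|$ is bounded, and $M|E|+\int_{\Om'\setminus E}w^2\le\int|Dz_0|^2+o(1)$. On compact subsets of $B_1$ we eventually have $w^2\le M/2$, so $\frac M2|E|+\int_{\Om'\setminus E}w^2\ge\int|Dz_0|^2-o(1)$. It follows that $|E|\to0$ and $\int w^2\to\int|Dz_0|^2$.
\end{proof}

We now normalize the center and the amplitude. Fix a nonzero, radially nonincreasing $\zeta\in C_c^\infty(B_{1/2})$, and move the origin to a maximum point of $v*\zeta$. This is a translation by $o(1)$, after which $\int vD\zeta=0$.

Let $v^*$ be the Schwarz rearrangement of $v$, and $\hat v:=(v^*-v^*(1))_+\in H^1_0(B_1)$. By Lemma~\ref{l:conv} and the P\'olya--Szeg\H o inequality, $\hat v\to z_0$ in $H^1$. Choose the multiple $z$ of the radial eigenfunction for which $\int_{B_1}(\hat v-z)z=0$. Then $z\to z_0$ smoothly on $\overline B_1$. Set
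\[
\eta:=v-z,\qquad t_1:=z_0(\tfrac12)<t_2:=z_0(\tfrac13)<t_3:=z_0(\tfrac14).
\]
For $0\le t\le t_3$ let $\sW(t):=W(z^{-1}(t))$, and fix $s_0>0$ with $\sW\ge4s_0$. The \emph{deficit} is $\cD:=\cG+\cE$, where
\[
\cG:=\int_{\{0<v\le t_2\}}(w-\sW(v))^2,\qquad\cE:=\int_E\min\{r,1\}^\kappa.
\]
Note that $\cD\to0$ and $\cE\ge c|E|^{N/n}$. Since $n/q=n/2+1/4$, we obtain
\begin{equation}\label{Eq}
|E|^{1/q}=o(\sqrt\cD).
\end{equation}
Our goal is to prove that $\cD=0$. The next two lemmas bound all error terms by $\cD$.

\begin{lemma}[Holes and small gradients]\label{l:holes}
We have
\[
|K|\le3\cE,\qquad\int_{\{0<v\le t_2,\ w\le s_0\}}v|D^2v|\le C\cG.
\]
\end{lemma}

\begin{proof}
Clearly $|K\setminus B_{1/2}|\le2\cE$. For $x\in K\cap B_{1/2}$ let $\sigma:=\dist(x,\R^n\setminus E)\le C|E|^{1/n}$. The function $f:=P-U\ge0$ vanishes somewhere in $B_{5\sigma}(x)$, and it is at least $c$ on $K\cap B_{3/4}$. Moreover $A(\nu_U):D^2f\le C|D^2P|+\Lambda$, and the right-hand side is bounded in $L^n(B_{3/4})$. By \eqref{WH}, $|K\cap B_{5\sigma}(x)|\le C\sigma^{n+\iota}$. Since $B_\sigma(x)\subset E$, Vitali's lemma gives $|K\cap B_{1/2}|\le C|E|^{1+\iota/n}$. This is $o(\cE)$ because $\kappa\to0$.

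If $0<v(x)\le t_2$ and $w(x)\le s_0$, then $v(x)$ is small by Lemma~\ref{l:conv}. By \eqref{Whit} we have $v\le t_2$ and $w\le2s_0\le\sW(v)/2$ on a ball $B_\sigma(x)$ with $\sigma=c\,v(x)$. Therefore
\[
\int_{B_{5\sigma}(x)}v|D^2v|\le C\int_{B_\sigma(x)}(w-\sW(v))^2,
\]
and we conclude again by Vitali's lemma.
\end{proof}

\begin{lemma}[Interior estimate]\label{l:int}
We have
\[
\|\eta\|_{W^{2,q}(B_{2/3})}^2+\int_{B_{2/3}}r^\kappa|D^2\eta|\min\Big\{1,\frac{|D\eta|}r\Big\}\le C\cD.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Splitting.} In $B_{3/4}$ we have $W\ge cr$ and $|z''-z'/r|\le Cr^2$. Hence
\begin{equation}\label{dir}
|\nu_v-e_r|\le C\min\Big\{1,\frac{|D\eta|}r\Big\},\qquad|\langle D^2z\,\nu_v,\nu_v\rangle-z''|\le Cr^2|\nu_v-e_r|^2\le C|D\eta|^2.
\end{equation}
Thus $A(\nu_v):D^2\eta+\mathbf b\cdot D\eta+\Lambda\eta=\m$, with $|\mathbf b|\le C\e$ and $|\m|\le C\mathbf 1_E$. Write $\eta=\eta_1+\eta_2$, where $\eta_2$ solves this linear equation with zero data on $\partial B_{3/4}$. By Section~\ref{s:linear}, Sobolev's embedding and \eqref{Eq},
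\[
\|\eta_2\|_{H^1(B_{3/4})}+\|\eta_2\|_{W^{2,q}(B_{3/4})}\le C|E|^{1/q}\le C\sqrt\cD.
\]

\emph{Step 2: The homogeneous part.} We claim that $\|\eta_1\|_{L^2(B_{3/4})}^2\le C\cD$. On the shell $\Sigma:=\{1/2<r<3/4\}$, Taylor's formula gives
\[
w-\sW(v)=-W\partial_r(\eta/W)+o(1)(|\eta|+|D\eta|).
\]
Let $d:=3/4-r$. Scaled interior estimates give $\int d^2|D\eta_1|^2\le C\int\eta_1^2$, so
\[
\int_\Sigma d^2|\partial_r(\eta_1/W)|^2\le C\cD+o(1)\int_{B_{3/4}}\eta_1^2.
\]

If the claim fails, then $\eta_1/\|\eta_1\|_{L^2}$ converges in $C^1_{\rm loc}(B_{3/4})$ to a solution $f$ of $\Delta f+\Lambda_0f=0$. It satisfies $\int fD\zeta=0$, and $f=z_0'(r)Y(e_r)$ on $\Sigma$ for some function $Y$. The equation forces $Y$ to be a spherical harmonic of degree one. By analyticity $f$ is a directional derivative of $z_0$, and then $f=0$ by the orthogonality condition. Now apply Hardy's inequality
\[
\int_\Sigma g^2\le C\int_\Sigma d^2|\partial_rg|^2+C\int_{\partial B_{1/2}}g^2
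\]
to $g=\eta_1/W$. It shows that $\eta_1/\|\eta_1\|_{L^2}\to0$ in $L^2(B_{3/4})$, which is absurd.

The claim follows, and interior estimates give
\[
\|\eta_1\|_{W^{2,2n}(B_{2/3})}+\|\eta_1\|_{C^1(B_{2/3})}\le C\sqrt\cD.
\]
This proves the bound on $\|\eta\|_{W^{2,q}}$.

\emph{Step 3: The weighted integral.} Since $q<n$ and $\frac1q+\frac1{2n}\le1$, the inequalities of H\"older and Hardy bound the contribution of $D^2\eta_1$ by $C\|D^2\eta_1\|_{L^{2n}}\|\eta\|_{W^{2,q}}\le C\cD$.

For $D^2\eta_2$, assume $\cD>0$ and put $\sigma:=\cD^{1/N}$, so that $\|\eta_2\|_{W^{2,q}}\le C\sigma^{n/q}$. The ball $B_\sigma$ contributes at most $C\sigma^\kappa\sigma^{n/q'}\sigma^{n/q}=C\cD$. On $B_{2/3}\setminus B_\sigma$ we have
\[
\|r^{\kappa-1}\|_{L^{q'}}\le C\sigma^{\kappa-1/4},\qquad\|r^{\kappa-1}\|_{L^{2n}}\le C\sigma^{\kappa-1/2}.
\]
The Sobolev exponent $q^*$ satisfies $\frac1q+\frac1{q^*}+\frac1{2n}=1$. Hence this region contributes at most
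\[
\|D^2\eta_2\|_{L^q}\Big(\|D\eta_1\|_{L^\infty}\,C\sigma^{\kappa-1/4}+\|D\eta_2\|_{L^{q^*}}\,C\sigma^{\kappa-1/2}\Big)\le C(\sigma^{N+\kappa/2}+\sigma^N)\le C\cD.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:near}}\label{s:near}

We first show that, up to $o(\cD)$, the equation for $v$ yields an identity for a rearrangeable functional which is stationary at $z$.

Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,t_1]$ and $\chi=0$ on $[t_2,\infty)$. Fix also a smooth positive $\psi$, constant near $0$, with $\psi(w)=w$ for $w\ge s_0$. Define
\begin{gather*}
b(t,w):=a\,\chi(t)\,t\,\big(z^{-1}(t)\big)^\kappa\Big(\frac{\psi(w)}{\sW(t)}\Big)^{p-2},\qquad b_1:=b+w\,\partial_wb,\\
\Theta(t):=(1-\chi(t))t,\qquad\varphi:=r^\kappa\Theta(z).
\end{gather*}
Both $b$ and $b_1$ have the form $\chi(t)t(1+O(\e))$, where $O(\e)$ refers to every $C^k$ norm on bounded sets. Moreover
\begin{equation}\label{b}
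b=ab_1\quad\text{for }w\ge s_0,\qquad b_1(z,W)+\varphi=r^\kappa z\quad\text{in }B_1.
\end{equation}

\begin{proposition}[Integral identity]\label{p:id}
There is a function $G(t,w)=w^2-\Lambda t^2+\e R(t,w)$, with $R$ bounded in $C^3([0,2]\times[0,C_n\sqrt M])$ and independent of $w$ for $t\ge t_2$, such that
\begin{equation}\label{id}
\int_{\Om'}G(v,w)+\int_{\Om'}(b_1(v,w)+\varphi)\,\m=\int_{B_1}G(z,W)+o(\cD).
\end{equation}
Moreover, the first variation of $f\mapsto\int_{B_1}G(f,|Df|)$ at $z$ vanishes on radial functions in $H^1_0(B_1)$.
\end{proposition}

\begin{proof}
The field $b(v,w)Dv$ belongs to $W^{1,1}(\Om')$, is continuous, and vanishes on $\partial\Om'$. Its divergence is $b_1Lv+(b-ab_1)Tv+\partial_tb\,w^2$. Therefore
\[
\int(\partial_tb\,w^2-\Lambda vb_1)+\int b_1\m=-\int(b-ab_1)Tv.
\]
The functions $\Theta(v)$ and $\Theta(z)$ are supported in $B_{2/3}$. Using $\Delta v+\Lambda v=\m-\e Tv$, we have
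\begin{align*}
\int\big(\Theta'(v)w^2-\Lambda v\Theta(v)\big)&=-\int\Theta(z)(\Delta+\Lambda)v-\int(\Theta(v)-\Theta(z))(\m-\e Tv),\\
\int\varphi\,\m&=\int\varphi\,(L_0+\Lambda)v+\int\varphi\,(L-L_0)v.
\end{align*}

We add these three identities. By the symmetry of $\Delta$ and $L_0$, the first terms on the right of the last two add up to $\int h_1v$, where
\[
h_1:=r^\kappa(L_0+\Lambda)\Theta(z)-(\Delta+\Lambda)\Theta(z).
\]
Let $h:=h_1+\e\Theta'(z)Tz$. This function is radial, vanishes where $z\le t_1$, and equals $2\e Tz$ near the origin. It is thus a smooth function of $r^2$, of size $O(\e)$ together with its derivatives. So $h=H'(z)$, where $H=0$ on $[0,t_1]$ and $\|H\|_{C^3([0,2])}\le C\e$. It follows that
\[
\int h_1\eta+\e\int(\Theta(v)-\Theta(z))Tv=\int(H(v)-H(z))+O(\e)\int_{B_{2/3}}\big(\eta^2+|\eta||Tv-Tz|\big).
\]

Set
\[
G:=(\partial_tb+\Theta')w^2-\Lambda t(b_1+\Theta)-H(t),
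\]
which has the required form. We obtain \eqref{id} with a remainder $\mathcal R$ in place of $o(\cD)$; the constant term is identified by taking $v=z$. By \eqref{dir} and \eqref{b},
\begin{multline*}
|\mathcal R|\le C\e\int_{\{0<v\le t_2,\ w\le s_0\}}v|D^2v|+C\int_{B_{2/3}}|\eta||\m|\\
+C\e\int_{B_{2/3}}\Big(\eta^2+|D\eta|^2+|\eta||D^2\eta|+r^\kappa|D^2\eta|\min\Big\{1,\frac{|D\eta|}r\Big\}\Big).
\end{multline*}
Since $W^{2,q}$ embeds into $H^1$ and $L^{q'}$, Lemmas~\ref{l:holes} and~\ref{l:int} bound the first and third terms by $C\e\cD$. The second is at most $C\|\eta\|_{L^{q'}}|E|^{1/q}=o(\cD)$, by \eqref{Eq}.

The same computation applies to $z+\tau\xi$ in place of $v$, for radial $\xi\in C_c^\infty(B_1)$ and small $\tau$. In that case $\m=\tau(L_0+\Lambda)\xi$ and $\mathcal R=O(\tau^2)$. By \eqref{b}, the second integral in \eqref{id} equals
\[
\tau\int r^\kappa z\,(L_0+\Lambda)\xi+O(\tau^2)=O(\tau^2).
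\]
This proves the last assertion, by density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:near}]
\emph{Step 1: The gain on $E$.} Let $w_0:=1+\|Dz_0\|_\infty$ and $\Phi(w):=w^2-(w-w_0)_+^2$. This function is convex and increasing. By \eqref{Lip}, $\Phi(w)\le2w_0w\le M/4$.

On $E\setminus B_{2/3}$ we have $\varphi=0$ and $b_1=v(1+O(\e))$, so \eqref{m} gives $w^2+b_1\m\ge\Phi(w)+M/2$. On $E\cap B_{2/3}$ we have $\m\ge M/2$ and $b_1+\varphi\ge c_nr^\kappa$. Hence \eqref{id} implies
\begin{equation}\label{s1}
\int_{\Om'}\big(\Phi(w)-\Lambda v^2+\e R(v,w)\big)+c_nM\cE\le\int_{B_1}G(z,W)+o(\cD).
\end{equation}

\emph{Step 2: Symmetrization.} For $t\le t_3$ and $w\le C_n\sqrt M$,
\[
\Psi(t,w):=\Phi(w)-2\sW(t)w+\sW(t)^2\ge c\,(w-\sW(t))^2.
\]
Let $\tilde\chi$ be a smooth cut-off, equal to $1$ on $[0,t_2]$ and to $0$ on $[t_3,\infty)$. Let $\tilde R(t,\cdot)$ be the tangent line to $R(t,\cdot)$ at $\sW(t)$ for $t\le t_3$, and $\tilde R:=R$ for $t\ge t_2$. For a small $\theta>0$, independent of $\e$, set
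\[
F(t,w):=\Phi(w)-\Lambda t^2-\theta\tilde\chi(t)\Psi(t,w)+\e\tilde R(t,w).
\]
The first integral in \eqref{s1} is at least $\int_{\Om'}F(v,w)+c\theta\cG$.

The function $F$ is convex and nondecreasing in $w$. The P\'olya--Szeg\H o principle for such integrands (see \cite{Kawohl}) gives
\[
\int_{\Om'}F(v,w)\ge\int_{\{v^*>0\}}F(v^*,|Dv^*|).
\]
If $\theta$ is small, then $|\partial_tF|\le C_n$, $F\ge-C_n$ and $F(0,0)\le0$. Furthermore $|\{v^*>0\}\setminus B_1|\le|K|$, and thus $v^*(1)\le C_n\sqrt M|K|$ by \eqref{Lip}. Consequently
\begin{equation}\label{s2}
\int_{\Om'}F(v,w)\ge\int_{B_1}F(\hat v,|D\hat v|)-C_n\sqrt M|K|.
\end{equation}

\emph{Step 3: The radial problem.} The functions $F$ and $G$ agree to first order at the points $(z,W)$, and $F-\Phi(w)+\Lambda t^2$ has $C^{1,1}$ norm at most $C(\theta+\e)$. Put $\xi:=\hat v-z$, so that $|D\hat v|-W=-\xi'$. Since the first variation vanishes,
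\[
\int_{B_1}\big(F(\hat v,|D\hat v|)-G(z,W)\big)\ge\int_{B_1}(\omega|D\xi|^2-\Lambda\xi^2)-C(\theta+\e)\|\xi\|_{H^1}^2,
\]
where $\omega=1$ on $\{|D\hat v|\le w_0\}$ and $\omega=c$ elsewhere.

We have $\omega\to1$ in measure, because $\hat v\to z_0$ in $H^1$, and $\int\xi z=0$. By Rellich's theorem and weak lower semicontinuity, applied to $\xi/\|\xi\|_{H^1}$,
\[
\Lambda\int\xi^2\le\Big(\frac{\Lambda_0}{\Lambda_1}+o(1)\Big)\int\omega|D\xi|^2,
\]
where $\Lambda_1>\Lambda_0$ is the second Dirichlet eigenvalue of $-\Delta$ in $B_1$. So, if $\theta$ is fixed small enough, $\int_{B_1}F(\hat v,|D\hat v|)\ge\int_{B_1}G(z,W)$.

\emph{Step 4: Rigidity.} Combining Step~3 with \eqref{s1}, \eqref{s2} and Lemma~\ref{l:holes}, we get
\[
c\theta\,\cG+c_nM\cE\le3C_n\sqrt M\,\cE+o(\cG+\cE).
\]
As $M$ is large, $\cD=0$ for small $\e$. Then the open set $E$ is empty, so $v=u$. Lemma~\ref{l:int} gives $u=z$ in $B_{2/3}$.

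Since $\cG=0$, the function $z^{-1}(\min\{u,t_2\})$ is $1$-Lipschitz in $\R^n$. It equals $1/2$ on $\partial B_{1/2}$ and $1$ outside $\Om$. Hence $B_1\subset\Om$. As $\Om$ is open and $|\Om|\le|B_1|$, we conclude that $\Om=B_1$, a contradiction.
\end{proof}

\section{Simply connected planar domains}\label{s:plane}

Let $n=2$ and $5/4\le p<2$, so that $1<a\le4$ and $N-1=a$. We scale $\Om$ so that $\Lambda(\Om)=\Lambda(B_1)=\Lambda$, and must prove that $|\Om|\ge\pi$.

The function $\varrho:=-z'/z$ satisfies $\varrho'+a\varrho/r=\Lambda+\varrho^2$. The product formula for Bessel functions gives $\varrho(r)=\sum_k2r/(r_k^2-r^2)$, where $1=r_1<r_2<\dots$ are the positive zeros of $z$. Thus $\varrho$ is an increasing bijection of $[0,1)$ onto $[0,\infty)$, and
\[
\vartheta(r):=\frac{a\varrho(r)}{r\varrho'(r)}\quad\text{satisfies}\quad0<\vartheta\le a,\qquad\vartheta(0+)=a,\qquad\vartheta(1-)=0.
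\]
Define
\[
\rho:=\varrho^{-1}(|D\log u|),\qquad E_r:=\{\rho<r\},\qquad\mu(r):=|E_r|.
\]
For the disk, $\rho=|x|$. In general $\rho$ is smooth where it is positive, and it tends to $1$ at $\partial\Om$. By Sard's theorem, almost every $r\in(0,1)$ is a regular value of $\rho$.

\begin{lemma}[Level curves of the gradient]\label{l:curve}
Let $r\in(0,1)$ be a regular value of $\rho$, and $\vartheta=\vartheta(r)$.
\begin{enumerate}
\item[(i)] If $\vartheta\le1$, then $\mu'(r)\ge2\pi r\vartheta+(1-\vartheta)\Per(E_r)$.
\item[(ii)] If $\vartheta>1$ and $\mu'(r)\le2\pi r$, then $\mu(r)\ge\pi r^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\nu=\nu_u=(\cos\theta,\sin\theta)$ and $\tau=(-\sin\theta,\cos\theta)$. Set $\alpha:=\partial_\nu\rho$ and $\beta:=\partial_\tau\rho$. The function $V:=-\log u$ satisfies $DV=\varrho(\rho)\nu$ and $V_{\nu\nu}+aV_{\tau\tau}=\Lambda+|DV|^2$. On $\partial E_r$, this equation and the symmetry of $D^2V$ become
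\[
\alpha+\vartheta r\,\partial_\tau\theta=1+\vartheta,\qquad\vartheta r\,\partial_\nu\theta=a\beta.
\]

Parametrize the finitely many closed curves forming $\partial E_r$ by $\dot X=\alpha\tau-\beta\nu$. This gives the positive orientation and speed $|D\rho|$. With $J:=r\dot\theta$ we find
\begin{equation}\label{J}
\vartheta J=(1+\vartheta)\alpha-\alpha^2-a\beta^2.
\end{equation}
Let $\langle f\rangle$ denote the integral of $f$ over all these curves with respect to the parameter, divided by $2\pi r$. By the coarea formula, $\langle1\rangle=\mu'(r)/(2\pi r)$.

The field $\nu$ is continuous on $\overline\Om\setminus E_r$ and is the outer normal on the Jordan curve $\partial\Om$. Its total degree on $\partial E_r$ is therefore one, that is, $\langle J\rangle=1$.

(i) Since $a\ge1$, \eqref{J} gives
\[
\vartheta J\le(1+\vartheta)|D\rho|-|D\rho|^2\le1-(1-\vartheta)|D\rho|.
\]
It suffices to integrate this inequality.

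(ii) Now $\langle1\rangle\le1$. Put $\bar\alpha:=\langle\alpha\rangle$. By \eqref{J},
\[
S:=\langle\alpha^2+a\beta^2\rangle=(1+\vartheta)\bar\alpha-\vartheta.
\]
The Cauchy--Schwarz inequality gives
\[
0\le Z:=S-\bar\alpha^2=(\bar\alpha-1)(\vartheta-\bar\alpha).
\]
So $1\le\bar\alpha\le\vartheta$, and $k:=1+\vartheta-\bar\alpha\in[1,\vartheta]$. Also, $\omega:=(\alpha-\bar\alpha)^2+a\beta^2$ satisfies $\langle\omega\rangle\le Z$.

Consider the shifted curves $Y:=X-(\vartheta r/k)\nu$. By \eqref{J},
\[
\dot Y=\frac{\alpha(\alpha-\bar\alpha)+a\beta^2}k\,\tau-\beta\nu,\qquad|\dot Y|^2\le\omega\Big(\frac{\alpha^2+a\beta^2}{k^2}+\frac1a\Big).
\]
Since $k\le a$, we get $\langle|\dot Y|\rangle^2\le Z(S+k)/k^2$.

The signed area enclosed by $Y$ is
\[
\frac12\oint Y\wedge\dot Y=\mu(r)-\pi r^2\Big(\frac{2\vartheta\bar\alpha}k-\frac{\vartheta^2}{k^2}\Big).
\]
By the isoperimetric inequality for closed curves, its modulus is at most $\pi r^2\langle|\dot Y|\rangle^2$. Using $k\bar\alpha=\vartheta+Z$ and writing $y:=\bar\alpha-1\ge0$, we arrive at
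\[
k^2\Big(\frac{\mu(r)}{\pi r^2}-1\Big)\ge\vartheta^2-k^2+Z(2\vartheta-S-k)=y\,(\vartheta y^2-\vartheta^2y+\vartheta^2+1).
\]
The last factor is at least $\vartheta^2+1-\vartheta^3/4$, which is positive because $\vartheta\le4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
Let $g(r):=\pi r^2-\mu(r)$. By Lemma~\ref{l:curve} and the inequality $\Per(E_r)\ge2\sqrt{\pi\mu(r)}$,
\[
g'\le\frac{2(1-\vartheta)_+}r\,g\qquad\text{a.e.\ on }\{g>0\}.
\]
The coefficient is bounded, as it vanishes near $r=0$. Moreover $g(0+)\le0$, and the singular part of the derivative of $g$ is nonpositive. Gronwall's lemma yields
\[
\big|\{|D\log u|<\varrho(r)\}\big|\ge\pi r^2\qquad\text{for all }r\in(0,1).
\]
Letting $r\to1$, we obtain $|\Om|\ge\pi$.

Suppose that $|\Om|=\pi$. For $r$ near $1$ we have $\vartheta<1$ and $\Per(E_r)\ge2\pi r$. By Lemma~\ref{l:curve}(i), the function $-g\ge0$ is nondecreasing there. As it tends to $0$, it vanishes. Then $\Per(E_r)=2\pi r$ and $|E_r|=\pi r^2$, so $E_r$ is a disk for almost every $r$ near $1$. The increasing union $\Om$ of these disks is a disk.
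\end{proof}

\section{Counterexamples}\label{s:false}

\begin{proof}[Proof of Theorem~\ref{t:false}(i)]
Set $s:=\gamma+2$ and $N:=1+(n-1)(\gamma+1)/(p-1)$. The hypothesis says that $N-s>n$. As observed in \cite{CF}, for a radial function $f$ and at points where $f'\neq0$, the eigenvalue equation reads
\[
-(r^{N-1}|f'|^{s-2}f')'=\ell\,r^{N-1}f^{s-1},\qquad\ell=p'(\gamma+1)\lambda.
\]
This is the Euler--Lagrange equation of the quotient $\int r^{N-1}|f'|^s\big/\int r^{N-1}|f|^s$. Let $\ell_0$ be its minimum on $(0,1)$ under the condition $f(1)=0$. Let $\ell_\delta$ be its minimum on $(\delta,1)$ under the conditions $f(\delta)=f(1)=0$.

The positive minimizer $z$ for $\ell_0$ is Lipschitz and strictly decreasing, and $z(0)-z(r)$ is comparable to $r^{s/(s-1)}$ near $0$. It is a viscosity supersolution in $B_1$. Indeed, at the origin it is smooth if $\gamma=0$, it cannot be touched from below if $\gamma>0$, and no test is required if $\gamma<0$. Hence $p'(\gamma+1)\lambda_{p,\gamma}(B_1)\ge\ell_0$.

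The positive minimizer for $\ell_\delta$ is of class $C^1$, has exactly one critical point, and is smooth elsewhere. It is therefore a subsolution in $\Om_\delta:=B_1\setminus\overline B_\delta$ in the sense of \cite{BD}. The maximum principle of \cite[Section~4]{BD} states that, for $\lambda<\lambda_{p,\gamma}(\Om_\delta)$, subsolutions vanishing on the boundary are nonpositive. Hence $p'(\gamma+1)\lambda_{p,\gamma}(\Om_\delta)\le\ell_\delta$.

The test function $z(r)\min\{1,r/\delta-1\}$ gives $\ell_\delta\le\ell_0(1+C\delta^{N-s})$. By scaling,
\[
\frac{\lambda_{p,\gamma}(\Om_\delta)}{\lambda_{p,\gamma}(\Om_\delta^*)}\le\frac{\ell_\delta}{\ell_0}(1-\delta^n)^{s/n}\le(1+C\delta^{N-s})(1-\delta^n)^{s/n}<1
\]
for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:false}(ii)]
By the previous proof we can fix $\delta$ and $\ell>\ell_\delta$ with $\ell\,|\Om_\delta|^{2/n}<\Lambda(B_1)|B_1|^{2/n}$. It is enough to find a smooth domain $\Om\subset\Om_\delta$, diffeomorphic to a ball, with $\Lambda(\Om)\le\ell$.

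\emph{Step 1: A strict radial subsolution.} Let $r_0$ be the maximum point of the minimizer for $\ell_\delta$. For small $\tau>0$, solve
\[
f''+\frac{N-1}rf'=-\min\Big\{1,\frac{|r-r_0|}\tau\Big\}(\ell f-\tau),\qquad f(r_0)=1,\quad f'(r_0)=0.
\]
By Sturm's theorem and continuous dependence, $f$ is positive between two zeros $r_\pm$ with $\delta<r_-<r_0<r_+<1$. On $[r_-,r_+]$ its only critical point is $r_0$, where $f''=0$. On the shell $\Sigma:=\{r_-\le r\le r_+\}$ we thus have
\begin{equation}\label{strict}
A(\nu):D^2f+\ell f\ge\tau
\end{equation}
for $\nu=\pm e_r$, and for all unit vectors $\nu$ when $r=r_0$.

\emph{Step 2: Drilling a channel.} Let $d$ be the distance from the $x_1$-axis and $e_d:=Dd$. Take a smooth $\phi\ge0$ with $\phi(t)=0$ for $t\le0$ and $\phi(t)=1$ for $t\ge r_-/2$. Set
\[
h:=\phi(x_1)\log(2/d),\qquad g:=f-\sigma h.
\]
We claim that, for small $\sigma>0$,
\begin{equation}\label{g}
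A(\nu_g):D^2g+\ell g>0
\end{equation}
in $\Sigma$ minus the positive $x_1$-axis, whatever the choice of $\nu_g$ at critical points.

On $\Sigma\cap\{x_1\le r_-/2\}$ the function $h$ is smooth, and \eqref{g} follows from \eqref{strict} by compactness. Where $x_1>r_-/2$, the vector $Dg=f'e_r+(\sigma/d)e_d$ is nonzero and lies in the plane of $e_1$ and $e_d$. Hence, as $n\ge3$,
\[
-A(\nu_g):D^2h=\frac{a(n-3)+\e(\nu_g\cdot e_d)^2}{d^2}\ge0.
\]
If $d\ge\sigma^{4/5}$, then $g-f$ and $Dg-Df$ are uniformly small, and \eqref{g} follows again from \eqref{strict}. If $d<\sigma^{4/5}$, then $Dg\cdot e_d\ge\sigma/(2d)$, so $(\nu_g\cdot e_d)^2\ge c\,\sigma^{2/5}$. The left-hand side of \eqref{g} is then at least
\[
c\,\sigma^{7/5}d^{-2}-C-\ell\sigma\log(2/d),
\]
which is positive for small $\sigma$.

\emph{Step 3: Conclusion.} The set $\{x\in\Sigma:g(x)\ge0\}$ is a compact subset of $\Om_\delta$ minus the positive $x_1$-axis. The latter is diffeomorphic to $\R^n$, so it contains a smooth domain $\Om$, diffeomorphic to a ball, which contains this compact set.

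If $\Lambda(\Om)>\ell$, there is a positive viscosity supersolution $u$ of $-Lu\ge\ell u$ in $\Om$. The ratio $g/u$ attains a positive maximum at an interior point of $\Sigma$. There a positive multiple of $g$ touches $u$ from below, which contradicts \eqref{g}.
\end{proof}

\begin{remark}\label{r:annuli}
Let $\gamma=0$ and $3\le N\le n+2$, a range which includes $p=2n/(n+1)$. Then no annulus violates \eqref{FK}. To see this, substitute $t^{N-2}=r^{N-2}-\delta^{N-2}$ and $f(r)=(t/r)^{N-2}g(t)$. One finds
\[
\int r^{N-1}f'^2\,dr=\int t^{N-1}g'^2\,dt,\qquad\int r^{N-1}f^2\,dr=\int t^{N-1}g^2\,(t/r)^{2N-6}\,dt.
\]
Therefore $\ell_\delta\ge\ell_0(1-\delta^{N-2})^{-2/(N-2)}\ge\ell_0(1-\delta^n)^{-2/n}$. Finally, $\Lambda(\Om_\delta)\ge\ell_\delta$, since the minimizer for $\ell_\delta$ is a viscosity supersolution.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AR}
A.~Attouchi and E.~Ruosteenoja,
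\emph{Remarks on regularity for $p$-Laplacian type equations in non-divergence form},
J. Differential Equations \textbf{265} (2018), 1922--1961.

\bibitem{BD}
I.~Birindelli and F.~Demengel,
\emph{Eigenvalue, maximum principle and regularity for fully non linear homogeneous operators},
Commun. Pure Appl. Anal. \textbf{6} (2007), 335--366.

\bibitem{BDV}
L.~Brasco, G.~De~Philippis and B.~Velichkov,
\emph{Faber--Krahn inequalities in sharp quantitative form},
Duke Math. J. \textbf{164} (2015), 1777--1831.

\bibitem{BZ}
J.~E.~Brothers and W.~P.~Ziemer,
\emph{Minimal rearrangements of Sobolev functions},
J. Reine Angew. Math. \textbf{384} (1988), 153--179.

\bibitem{Cabre}
X.~Cabr\'e,
\emph{Elliptic PDE's in probability and geometry: symmetry and regularity of solutions},
Discrete Contin. Dyn. Syst. \textbf{20} (2008), 425--457.

\bibitem{CL}
M.~Cicalese and G.~P.~Leonardi,
\emph{A selection principle for the sharp quantitative isoperimetric inequality},
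Arch. Ration. Mech. Anal. \textbf{206} (2012), 617--643.

\bibitem{CF20}
G.~Crasta and I.~Fragal\`a,
\emph{The Brunn--Minkowski inequality for the principal eigenvalue of fully nonlinear homogeneous elliptic operators},
Adv. Math. \textbf{359} (2020), 106855.

\bibitem{CF}
G.~Crasta and I.~Fragal\`a,
\emph{Faber--Krahn inequality for homogeneous normalized $p$-Laplacian type operators},
arXiv:2610.23593 (2026).

\bibitem{CFK}
G.~Crasta, I.~Fragal\`a and B.~Kawohl,
\emph{On the first eigenvalue of the normalized $p$-Laplacian},
Proc. Amer. Math. Soc. \textbf{148} (2020), 577--590.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, Berlin, 1983.

\bibitem{Kawohl}
B.~Kawohl,
\emph{Rearrangements and Convexity of Level Sets in PDE},
Lecture Notes in Mathematics, vol.~1150, Springer, Berlin, 1985.

\bibitem{KKK}
B.~Kawohl, S.~Kr\"omer and J.~Kurtz,
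\emph{Radial eigenfunctions for the game-theoretic $p$-Laplacian on a ball},
Differential Integral Equations \textbf{27} (2014), 659--670.

\bibitem{Morrey}
C.~B.~Morrey,
\emph{On the solutions of quasi-linear elliptic partial differential equations},
Trans. Amer. Math. Soc. \textbf{43} (1938), 126--166.

\bibitem{RT}
J.~Rauch and M.~Taylor,
\emph{Potential and scattering theory on wildly perturbed domains},
J. Funct. Anal. \textbf{18} (1975), 27--59.

\end{thebibliography}
\end{document}
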